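\documentclass[prl,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Non-Conventional Anderson Localization in Bilayered Structures beyond Weak Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the localization length $L_{loc}$ of a stack of alternating right-handed and left-handed layers with random permittivities, without expanding in the disorder. The stack is mapped onto a product of independent reflections, and $L_{loc}^{-1}$ is given by a root of an explicit cubic, with a proved bound on the relative error. For $\omega\to0$ this yields the law $L_{loc}^{-1}\propto\omega^8$, with its exact coefficient, for bounded disorder of any strength. For weak, continuously distributed disorder the same root is accurate uniformly over all frequencies. The known fourth-order formula is found to miss a skewness term, and to give way to a sixth-order law at an infinite sequence of frequencies. We also find the low-frequency transmittance at any sample length and the tolerance to a mismatch of the layer thicknesses.
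\end{abstract}

\maketitle

\emph{Introduction.} -- Layered media that combine right-handed (RH) and left-handed (LH) materials offer a way to control the interference responsible for Anderson localization (see the review \cite{G12}). The simplest example is a stack of period $d$ in which RH and LH layers of equal thickness alternate. When their optical constants are exactly opposite, each layer undoes the action of the preceding one. With random refractive indices the wave becomes localized, but very weakly. Simulations \cite{A07,A10} gave $L_{loc}^{-1}\propto\omega^6$ at low frequency in place of the usual $\omega^2$, and the fitted exponent grew with the sample length.

This anomaly was explained by Torres-Herrera, Izrailev and Makarov. They showed that the Lyapunov exponent $\lambda=d/L_{loc}$ has no term proportional to the variance $\sigma^2$ of the index \cite{TIM11}. By rotating and rescaling the phase-space axes and averaging over a flat distribution of the new phase, they then obtained \cite{TIM12}
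\begin{equation}\label{old}
\lambda=(\zeta+2)\,\sigma^4\frac{F^2}{4V^2},\qquad
F=(2\varphi^2-\sin^2\varphi)\cos\varphi-\varphi\sin\varphi,\qquad
V=\sqrt{\varphi^2-\sin^2\varphi}.
\end{equation}
Here $\varphi=\omega d/2c$ and $\zeta$ is the excess kurtosis of the index. For small $\varphi$ one gets $\lambda\propto\sigma^4\omega^8$. In Ref.~\cite{TIM13} the method was extended to general matched quarter stacks and to random thicknesses. Both works assume $\sigma^2\ll1$ and $(\sigma\varphi)^2\ll1$.

Other approaches do not resolve so small an exponent. The weak scattering approximation \cite{A10,G12} expresses $\lambda$ through single-layer averages, but it has no error control and does not give the $\omega^8$ law. The theories of random matrices near the identity \cite{SB07,DS15,CLTT13} determine the second-order term, which vanishes here. Malicet \cite{M20} related $\lambda$ to the distance of the matrices from rotations, for perturbations of a fixed random rotation. In the present problem the rotation angles vanish together with the perturbation, so one needs an estimate that keeps track of both.

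In this Letter we prove such an estimate, Eq.~\eqref{main}. Its error is \emph{relative}, so it remains useful at whatever order $\lambda$ first appears. The principal consequence is Eq.~\eqref{low}, the exact low-frequency law for disorder of \emph{arbitrary} strength. We also remove the restriction on $\sigma\varphi$, show that Eq.~\eqref{old} needs a correction for skewed disorder, and find $\lambda$ at the zeros of $F$. The results are entirely analytical.

\emph{Model.} -- The array consists of $N$ cells $(a,b)$, with lossless layers of thickness $d/2$. An $a$ layer has permittivity $\varepsilon=n^2$ and permeability $1$. A $b$ layer has permittivity $-\varepsilon$ and permeability $-1$. The $2N$ values of $n>0$ are independent and have a common bounded distribution, not concentrated at one point. By \emph{weak disorder} we mean $n=1+\eta$, $\eta=\sigma\xi$, $\sigma\to0$, where $\xi$ is a fixed bounded variable with
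\begin{equation}
\av{\xi}=0,\qquad\av{\xi^2}=1,\qquad\av{\xi^3}=s,\qquad\av{\xi^4}=\zeta+3 .
\end{equation}

The field $Q$ and its normalized derivative $P$ are carried across an $a$ layer by the matrix
\begin{equation}
g(n)=\begin{pmatrix}\cos n\varphi&n^{-1}\sin n\varphi\\-n\sin n\varphi&\cos n\varphi\end{pmatrix},
\end{equation}
and across a $b$ layer by $g^{-1}(n)$. If $M_N$ is the product of all $2N$ matrices, then $\lambda=\lim N^{-1}\av{\ln\|M_N\|}$.

Up to Eq.~\eqref{main}, the constants denoted by $C$ or implied by $O(\cdot)$ are absolute. Afterwards they may depend on the distribution of $\varepsilon$ (for weak disorder, on that of $\xi$), and on $\varphi$ when it is held fixed.

\emph{Basic relations.} -- With $J=\mathrm{diag}(1,-1)$ one has $g^{-1}=JgJ$. The matrix of a cell is therefore $g^{-1}(n_b)g(n_a)=r(n_b)r(n_a)$, where $r=Jg$ obeys $r^2=1$. Thus $M_N$ is a product of $2N$ independent, identically distributed \emph{reflections}. We write
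\begin{equation}\label{r}
r=\begin{pmatrix}w_1&w_2-x\\w_2+x&-w_1\end{pmatrix},\qquad w=w_1+iw_2=|w|e^{i\beta},\qquad|w|^2=1+x^2 .
\end{equation}
In the original variables, which we call the vacuum frame,
\begin{equation}\label{vac}
x=\tfrac12(n-n^{-1})\sin n\varphi,\qquad w=\cos n\varphi+\tfrac i2(n+n^{-1})\sin n\varphi .
\end{equation}
The vector $v=(x,w_1,w_2)$ has unit length in the Lorentz product
\begin{equation}\label{gamma}
v\cdot v'=w_1w_1'+w_2w_2'-xx'=\tfrac12\mathrm{tr}(rr')=\cos\gamma .
\end{equation}
A prime on a layer variable marks a second, independent layer, so $\gamma$ is the Bloch phase of a random cell. We measure its spread by
\begin{equation}
\kappa_k=\av{\sin^2k\gamma},\qquad\kappa=\min(\kappa_1,\kappa_2,\kappa_3),
\end{equation}
where cells with $|\cos\gamma|>1$ are counted as zero. We assume $\kappa>0$.

A change of frame $r\to UrU^{-1}$, with $U$ real and $\det U=1$, preserves $\lambda$, the form \eqref{r} and the product \eqref{gamma}. Rotations of the axes change the phase of $w$, while $U=\mathrm{diag}(e^{\ell/2},e^{-\ell/2})$ acts on $v$ as a boost of rapidity $\ell$. Hence the values of $x$ in all other frames are
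\begin{equation}\label{boost}
\tilde x=x\cosh\ell-\re(we^{-i\tau})\sinh\ell ,
\end{equation}
with real $\ell$ and $\tau$. A layer with $x=0$ conserves $Q^2+P^2$. This suggests the definition
\begin{equation}\label{Lambda}
\Lambda=\min_{\ell,\tau}\av{\tilde x^2}.
\end{equation}

The minimum is attained. Indeed, $\av{\tilde x^2}$ diverges as $|\ell|\to\infty$, uniformly in $\tau$, unless $x=\re(we^{-i\tau})$ almost surely for some $\tau$. In that case $\im(we^{-i\tau})=\pm1$, so $\cos\gamma=\pm1$ and $\kappa=0$. We call the minimizing frame \emph{optimal}. In it, stationarity gives
\begin{equation}\label{opt}
\av{xw}=0,\qquad\av{x^2}=\Lambda .
\end{equation}

One can compute $\Lambda$ without finding this frame. The eigenvalues of the linear map $e\mapsto\av{(v\cdot e)v}$ are the same in all frames. By Eq.~\eqref{opt} they are $-\Lambda$ and two non-negative numbers. The trace of the map is $1$, and the trace of its square is $\av{(v\cdot v')^2}$. Therefore $\Lambda$ is the largest root of
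\begin{equation}\label{cubic}
\Lambda^3+\Lambda^2+K\Lambda=G,\qquad K=\tfrac12\av{1-(v\cdot v')^2},\qquad G=\det\av{vv^{T}} .
\end{equation}
Both $K$ and the $3\times3$ Gram determinant $G$ may be evaluated in any frame.

\emph{Phase distribution.} -- In the optimal frame, let $\psi_j=R_je^{i\theta_j}$ be the value of $Q+iP$ after $j$ reflections. The matrix \eqref{r} acts as $\psi\mapsto ix\psi+w\bar\psi$. With $u_j=e^{2i\theta_j}$ and $\rho=ix/w$, this is the exact map
\begin{equation}\label{map}
\frac{R_{j+1}^2}{R_j^2}=(1+x^2)|1+\rho u_j|^2,\qquad\theta_{j+1}=\beta-\theta_j+\arg(1+\rho u_j).
\end{equation}
Here $x$ and $w$ are independent of $\theta_j$, and $|\rho|<1$. Since $\rho=ix\bar w-ix^3\bar w/|w|^2$, Eq.~\eqref{opt} gives
\begin{equation}\label{rho}
|\av{\rho}|\le\av{|x|^3/|w|}\le\min(\Lambda,\av{|x|^3}).
\end{equation}

As in the method of oscillatory sums \cite{PF92,JSS03}, we estimate the harmonics $\nu_k(j)=\av{u_j^k}$ rather than solve for the density. Their damping is set by
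\begin{equation}
\chi_k=\av{e^{2ik\beta}},\qquad D_k=1-|\chi_k|^2=2\av{\sin^2k(\beta-\beta')} .
\end{equation}
Equation \eqref{gamma} implies $|\cos\gamma-\cos(\beta-\beta')|\le x^2+x'^2$. As a function of $\cos\gamma$, continued by zero outside $[-1,1]$, the quantity $\sin^2k\gamma$ has slope at most $2k^2$ in modulus. Hence
\begin{equation}\label{D}
|D_k-2\kappa_k|\le8k^2\Lambda .
\end{equation}

For all $|\rho|<1$ one has $\arg(1+\rho u)=\im(\rho u)+O(|\rho|^2)$. Therefore $e^{2ik\arg(1+\rho u)}=1+k(\rho u-\bar\rho\bar u)+O(k^2x^2)$, and the map \eqref{map} yields
\begin{equation}\label{rec}
\nu_k(j+1)=\chi_k\bar\nu_k(j)+k\av{e^{2ik\beta}\rho}\bar\nu_{k-1}(j)-k\av{e^{2ik\beta}\bar\rho}\bar\nu_{k+1}(j)+O(k^2\av{x^2}).
\end{equation}
The variance of $e^{2ik\beta}$ is $D_k$. By the Cauchy--Schwarz inequality and Eq.~\eqref{rho}, the two averages containing $\rho$ are at most $\sqrt{D_k\Lambda}+\Lambda$ in modulus.

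Let $\nu_k^0$ solve Eq.~\eqref{rec} with only its first term kept and with the same initial value. We iterate, using $|\nu_{k\pm1}|\le1$ and $\sum_j|\chi_k|^j\le2/D_k$. The difference $\nu_k-\nu_k^0$ is then $O(y_k+y_k^2)$, where $y_k=k\sqrt{\Lambda/D_k}$. Its modulus is also at most $2$. Thus, for every initial distribution and all $j$,
\begin{equation}\label{nu}
\nu_k(j)=\nu_k^0(j)+O(y_k),\qquad|\nu_k^0(j)|\le|\chi_k|^j,\qquad\nu_k^0(2N)=(1-D_k)^N\nu_k(0).
\end{equation}
Substituting these estimates for $\nu_1$ and $\nu_3$ back into Eq.~\eqref{rec} improves the one for the second harmonic,
\begin{equation}\label{nu2}
\limsup_{j\to\infty}|\nu_2(j)|\le Cy_2(y_1+y_2+y_3).
\end{equation}

\emph{Localization length.} -- For a uniform initial phase, the average of $\ln(R_{2N}/R_0)$ over that phase equals $\ln[(\|M_N\|+\|M_N\|^{-1})/2]$. This is Jensen's formula, familiar from the random-phase composition of scatterers \cite{ATAF80}. It follows that $\lambda$ is the limiting mean over $j$ of $\Gamma_j=\av{\ln(R_{j+1}^2/R_j^2)}$. By Eq.~\eqref{opt}, the average of $R_{j+1}^2/R_j^2$ is $1+2\Lambda$ for every $\theta_j$. Concavity of the logarithm then gives
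\begin{equation}\label{upper}
0\le\lambda\le2\Lambda .
\end{equation}

For a sharp estimate we expand the logarithm of the first relation in Eq.~\eqref{map},
\begin{equation}\label{Gamma}
\Gamma_j=\av{x^2}+\re\!\left[2\av{\rho}\nu_1(j)-\av{\rho^2}\nu_2(j)+\tfrac23\av{\rho^3}\nu_3(j)\right]+O(\av{x^4}).
\end{equation}
For $|x|\le1$ the remainder is that of the Taylor series, as $|\rho|^2\le1/2$. For $|x|>1$ each term is $O(x^4)$, as $|\ln(R_{j+1}/R_j)|\le|x|$.

Suppose now that $|\tilde x|\le\delta$ for all layers in some \emph{trial} frame, so that $\Lambda\le\delta^2$. Consider first $\delta^2\le\kappa/72$. Then Eq.~\eqref{D} gives $D_k\ge\kappa$ for $k\le3$, and Eqs.~\eqref{rho}, \eqref{nu}, \eqref{nu2} and \eqref{Gamma} give
\begin{equation}\label{three}
|\lambda-\Lambda|\le C\left[\av{|x|^3}\sqrt{\Lambda/\kappa}+\Lambda^2/\kappa+\av{x^4}\right].
\end{equation}
It remains to bound $x$ in the optimal frame. The trial frame is reached from it by a boost \eqref{boost}, and by Eq.~\eqref{opt},
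\begin{equation}\label{ell}
\delta^2\ge\av{\tilde x^2}\ge\av{\cos^2(\beta-\tau)}\sinh^2\ell\ge\tfrac14D_1\sinh^2\ell,\qquad\text{so that}\qquad|\sinh\ell|\le2\delta/\sqrt\kappa .
\end{equation}
The inverse boost gives $|x|\le\delta\cosh\ell+\sqrt{1+\delta^2}\,|\sinh\ell|\le C\delta/\sqrt\kappa$. Each term in Eq.~\eqref{three} is therefore $O(\Lambda\delta^2/\kappa)$. If instead $\delta^2>\kappa/72$, the same bound on $|\lambda-\Lambda|$ follows from Eq.~\eqref{upper}.

We have proved the main result. \emph{If $\kappa>0$ and $|\tilde x|\le\delta$ in some frame, then the largest root $\Lambda$ of Eq.~\eqref{cubic} satisfies}
\begin{equation}\label{main}
\left|\frac{d}{L_{loc}}-\Lambda\right|\le C\,\frac{\delta^2}{\kappa}\,\Lambda ,
\end{equation}
\emph{with an absolute constant $C$.} The small parameter is $\delta^2/\kappa$, and it can be small when the disorder is strong.

\emph{Low frequencies, arbitrary disorder.} -- Let $\varphi\to0$ at a fixed distribution of $\varepsilon$, with central moments $m_2$, $m_3$, $m_4$. We introduce
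\begin{equation}
z=\varepsilon\varphi^2,\qquad S=\frac{\sin\sqrt z}{\sqrt z},\qquad f(z)=\sqrt z\cot\sqrt z=1-\frac z3-\frac{z^2}{45}-\dots
\end{equation}
The boost with $e^\ell=1/\varphi$ brings the reflection to a form that depends on $z$ alone and is entire in it,
\begin{equation}\label{rz}
r=\begin{pmatrix}Sf&S\\zS&-Sf\end{pmatrix}.
\end{equation}
From $1-\cos\gamma=\frac12(v-v')\cdot(v-v')$ one finds
\begin{equation}\label{gammalow}
\gamma^2=\tfrac1{12}(z-z')^2[1+O(\varphi^2)],\qquad K=\tfrac1{12}m_2\varphi^4[1+O(\varphi^2)],\qquad\kappa=2K .
\end{equation}
In terms of the vacuum components \eqref{vac}, we choose the trial frame
\begin{equation}\label{triallow}
\tilde x=\sqrt3\left[\left(\frac1\varphi+\frac\varphi3\right)x+w_1-\left(\frac1\varphi-\frac\varphi3\right)w_2\right]=\sqrt3\,S\left(f-1+\frac z3\right).
\end{equation}
This has the form \eqref{boost} with $\cosh\ell=\sqrt3(1/\varphi+\varphi/3)$. The last expression is $O(z^2)$, so $\delta=O(\varphi^4)$ and $\delta^2/\kappa=O(\varphi^4)$. Equations \eqref{cubic} and \eqref{main} now give $\lambda=(G/K)[1+O(\varphi^4)]$.

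A $3\times3$ Gram determinant is one sixth of the mean squared determinant of three independent copies of the vector (Andr\'eief's identity). For the matrix \eqref{rz} this reads
\begin{equation}
G=\tfrac1{24}\left\langle\big[S_1S_2S_3\,(z_1-z_2)(z_1-z_3)(z_2-z_3)\,f[z_1,z_2,z_3]\big]^2\right\rangle ,
\end{equation}
where the divided difference $f[z_1,z_2,z_3]$ equals $-1/45+O(\varphi^2)$. The same identity, applied to $(1,z,z^2)$, shows that the product of the three differences has mean square $6\varphi^{12}(m_2m_4-m_2^3-m_3^2)$. Dividing by $K$, we arrive at
\begin{equation}\label{low}
\frac d{L_{loc}}=\frac1{675}\left(m_4-m_2^2-\frac{m_3^2}{m_2}\right)\left(\frac{\omega d}{2c}\right)^{8}[1+O(\varphi^2)] .
\end{equation}

The combination of moments equals $\min_{A,B}\av{(\varepsilon^2-A\varepsilon-B)^2}$. It is positive whenever $\varepsilon$ takes at least three values. For all such distributions, however broad, the exponent is exactly $8$. For a flat distribution of $\eta$ the combination is $16(\zeta+2)\sigma^4[1+2\sigma^2/35+O(\sigma^4)]$. Its leading term reproduces the small-$\varphi$ limit of Eq.~\eqref{old}, and the smallness of the correction is consistent with the numerical agreement reported in Ref.~\cite{TIM12}.

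The two-valued case can be solved directly. Each cell matrix is then $1$, $X$ or $X^{-1}$, where $X$ is the product of the two reflections, and $X^{\pm1}$ are equally probable. So $M_N$ is a power of $X$ whose exponent performs a symmetric random walk. Hence $\av{\ln\|M_N\|}=O(\sqrt N)$, and $\lambda=0$ at every frequency.

\emph{Weak disorder.} -- We first fix $\varphi>0$. As the trial frame we take that of Ref.~\cite{TIM12}, which is Eq.~\eqref{boost} with $\tanh\ell=\sin\varphi/\varphi$ and $\tau=\varphi+\pi/2$. Equations \eqref{vac} and \eqref{gamma} give, exactly,
\begin{align}
V\tilde x&=\eta\varphi\sin n\varphi-\sin\varphi\sin\eta\varphi-\frac{\eta^2}{2n}(\varphi+\sin\varphi\cos\varphi)\sin n\varphi,\label{xweak}\\
\cos\gamma&=\cos[(\eta-\eta')\varphi]+\frac{(\eta-\eta')^2}{2nn'}\sin n\varphi\sin n'\varphi .\label{gweak}
\end{align}
Thus $\tilde x=c_2\eta^2+c_3\eta^3+O(\eta^4)$, where
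\begin{equation}
c_2=\frac F{2V},\qquad c_3=\frac{3(\varphi+\sin\varphi\cos\varphi)(\sin\varphi-\varphi\cos\varphi)-2\varphi^3\sin\varphi}{6V}.
\end{equation}
Also $\gamma^2=V^2(\eta-\eta')^2[1+O(\sigma)]$. Consequently $K=\kappa/2=\sigma^2V^2[1+O(\sigma)]$ and $\delta^2/\kappa=O(\sigma^2)$, so that $\lambda=(G/K)[1+O(\sigma^2)]$.

After a rotation, $\tilde w=1\pm iV\eta+O(\eta^2)$. If $c_p$ is the first non-zero coefficient of $\tilde x$, then $G$ is, to leading order, $V^2c_p^2\sigma^{2p+2}$ times the Gram determinant of $(1,\xi,\xi^p)$. This gives
\begin{equation}\label{order}
\lambda=c_p^2\,\sigma^{2p}\left[\av{\xi^{2p}}-\av{\xi^p}^2-\av{\xi^{p+1}}^2\right]+O(\sigma^{2p+1}).
\end{equation}
At a generic frequency $p=2$, and
\begin{equation}\label{fourth}
\frac d{L_{loc}}=(\zeta+2-s^2)\,\sigma^4\frac{F^2}{4V^2}+O(\sigma^5).
\end{equation}

For zero skewness this proves Eq.~\eqref{old}. For $s\ne0$ the leading coefficient is different. A right-triangular density, for instance, has $\zeta=-3/5$ and $s^2=8/25$, so Eq.~\eqref{old} is about $30\%$ too large however small $\sigma$ is. For an asymmetric two-valued distribution Eq.~\eqref{old} is positive, whereas $\zeta+2=s^2$ and the exact value is zero. The discrepancy arises because the optimal frame differs from the trial one by a boost of order $s\sigma$. The phase distribution in the trial frame deviates from a flat one at that order.

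Next we locate the zeros of $F$. Differentiation and the partial fractions of the cotangent give
\begin{equation}
F=4\varphi^3\sin^3\varphi\,f''(\varphi^2),\qquad f''(z)=\sum_{l\ge1}\frac{4\pi^2l^2}{(z-\pi^2l^2)^3},\qquad f'''(z)<0 .
\end{equation}
Since $F(l\pi)\ne0$ for $l\ge1$, there is exactly one zero $\varphi_l$ in each interval $(l\pi,l\pi+\pi)$, $l\ge1$, and no other positive zero. The ratio $\tilde x/S$ is a non-trivial linear combination of $f$, $1$ and $z$ with at least a double zero at $z=\varphi_l^2$, so the coefficient of $f$ is non-zero. Then $f'''\ne0$ implies $c_3(\varphi_l)\ne0$, and Eq.~\eqref{order} gives
\begin{equation}\label{sixth}
\frac d{L_{loc}}=c_3^2\left[\av{\xi^6}-s^2-(\zeta+3)^2\right]\sigma^6+O(\sigma^7)\qquad\text{at }\varphi=\varphi_l .
\end{equation}
The bracket is positive if $\xi$ takes more than three values, and equals $108/175$ for the flat distribution. For such disorder no frequency suppresses $\lambda$ beyond the sixth order.

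\emph{Arbitrary frequency.} -- Let $\xi$ have a density. We show that $\delta^2/\kappa=O(\sigma^2)$ uniformly in $\varphi$, splitting the frequency axis at a large constant $\varphi_0$.

For $\varphi\le\varphi_0$ we use the analytic curve $v(z)$ of Eq.~\eqref{rz}. Its tangent at $z=\varphi^2$ has squared length $V^2/4\varphi^4$, which is positive and tends to $1/12$ as $\varphi\to0$. The frame \eqref{xweak}, in which $\tilde x$ has a double zero at that point, thus stays within a bounded boost of the frame \eqref{rz}. Since $z-\varphi^2=(2\eta+\eta^2)\varphi^2$, we get $\delta\le C\sigma^2\varphi^4$ and $\kappa\ge\sigma^2\varphi^4/C$.

For $\varphi\ge\varphi_0$ and $k\le3$, Eq.~\eqref{gweak} and the slope bound used in Eq.~\eqref{D} give
\begin{equation}
\kappa_k=\tfrac12\left(1-|\av{e^{2ik\sigma\varphi\xi}}|^2\right)+O(\sigma^2)\ge\min(1,\sigma^2\varphi^2)/C .
\end{equation}
The inequality holds for large $\varphi_0$ and small $\sigma$, because the characteristic function of a density stays away from unit modulus outside any neighborhood of the origin. If $\sigma\varphi\le1$, Eq.~\eqref{xweak} gives $\delta\le C\sigma^2\varphi$. If $\sigma\varphi\ge1$, the vacuum frame gives $\delta\le C\sigma$. In all cases, therefore,
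\begin{equation}\label{uniform}
d/L_{loc}=\Lambda\,[1+O(\sigma^2)]\qquad\text{uniformly for }0<\omega<\infty .
\end{equation}

For $\sigma\varphi\ge1$ the optimal boost is $O(\sigma)$ by Eq.~\eqref{ell}, and Eq.~\eqref{Lambda} reduces to
\begin{equation}
\Lambda=\min_{A,B}\av{(\eta\sin n\varphi-A\cos n\varphi-B\sin n\varphi)^2}+O(\sigma^3).
\end{equation}
To this order it coincides with the weak scattering expression of Refs.~\cite{A10,G12}, which is thereby justified in this range. The single cubic \eqref{cubic} thus connects the $\omega^8$ law with the short-wave value $\lambda\approx\sigma^2/2$.

\emph{Finite arrays.} -- We return to $\varphi\to0$ at arbitrary disorder. In the vacuum frame the transmittance is $T_N=4/(\|M_N\|+\|M_N\|^{-1})^2$. Hence $-\ln T_N$ is the mean increment of $\ln|\psi_{vac}|^2$ for a uniform initial vacuum phase.

Up to rotations, $\psi_{vac}=(\psi+t\bar\psi)\cosh(\ell/2)$, where $t=\tanh(\ell/2)$ and $\ell$ is the rapidity between the vacuum and optimal frames. Then $u=(u_{vac}-t)/(1-tu_{vac})$, and the mean value theorem for analytic functions gives $\nu_k(0)=(-t)^k$. Expanding $\ln|1+tu|$ at both ends of the sample, we obtain the exact relation
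\begin{equation}\label{Texact}
-\av{\ln T_N}=\sum_{j=0}^{2N-1}\Gamma_j+2\sum_{k\ge1}\frac{(-t)^k}{k}\,\re[\nu_k(0)-\nu_k(2N)] .
\end{equation}

By Eq.~\eqref{ell}, the optimal frame is within $O(\varphi^2)$ of the frame \eqref{triallow}. So $t=\exp[-\varphi/\sqrt3+O(\varphi^3)]$ and $|x|=O(\varphi^2)$. Terms with $k>\varphi^{-3/2}$ contribute less than any power of $\varphi$. For the others, Eqs.~\eqref{D} and \eqref{gammalow} give $D_k=\frac13k^2m_2\varphi^4[1+O(\varphi)]$ and $y_k=O(\varphi^2)$. By Eqs.~\eqref{rho}, \eqref{nu} and \eqref{Gamma}, the first sum is $2N\Lambda[1+O(\varphi^2)]+O(\Lambda/D_2)$. In the second we use Eq.~\eqref{nu}, together with $(1-D_k)^N=e^{-k^2m_2\varphi^4N/3}+O(\varphi)$ and $\sum t^k/k=O(|\ln\varphi|)$. Uniformly in $N$, the result is
\begin{equation}\label{T}
-\av{\ln T_N}=2\lambda N[1+O(\varphi^2)]+2\sum_{k\ge1}\frac{e^{-2k\varphi/\sqrt3}}k\left(1-e^{-k^2m_2\varphi^4N/3}\right)+O(\varphi|\ln\varphi|).
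\end{equation}

For $Nm_2\varphi^4\gg1$ this becomes $\av{\ln T_N}\approx\ln(4\varphi^2/3)-2\lambda N$. The stack therefore reflects almost totally long before the localization length is reached. Between $N\sim\varphi^{-4}$ and $N\sim\varphi^{-8}$ the typical transmittance has a plateau at $4\varphi^2/3$, whatever the disorder. This offset lowers the frequency exponent fitted from $-\av{\ln T_N}/2N$, which supports the view \cite{TIM12} that the exponent $6$ is a finite-length effect.

\emph{Unequal thicknesses.} -- Finally, take weak disorder at fixed $\varphi$, and multiply the thickness of the $b$ layers by $1+\Delta$, with $\Delta=O(\sigma^3)$. We use the optimal frame of the $a$ layers, which by Eq.~\eqref{ell} is within $O(\sigma)$ of the frame \eqref{xweak}. In it $x=O(\sigma)$, $\Lambda=O(\sigma^4)$ and $w=w_*+O(\sigma)$, with a constant $w_*$ of unit modulus. In the $b$ layers $w$ changes by $O(\sigma^3)$, and $x$ is shifted by $h+O(\sigma^4)$, where $h=-\Delta\varphi\sin\varphi/V$. Thus $\av{\rho}_a=O(\sigma^4)$, $\av{\rho}_b=ih\bar w_*+O(\sigma^4)$ and $\av{x^2}_b=\Lambda+O(\sigma^5)$.

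Equations \eqref{rec} and \eqref{Gamma} did not use optimality, so they hold for each kind of layer. All terms of Eq.~\eqref{rec} after the first are $O(\sigma^3)$, and $D_k=4k^2\sigma^2V^2[1+O(\sigma)]$. Hence $\nu_{1,2,3}=O(\sigma)$ at large $j$. Using $e^{2i\beta}\rho=-\bar\rho$ and $\chi_1=w_*^2+O(\sigma)$, we find that from the entrance of one $b$ layer to the next,
\begin{equation}
\nu_1\mapsto(1-D_1)\nu_1-ihw_*+O(\sigma^4).
\end{equation}
At these points $\nu_1=-ihw_*/D_1+O(\sigma^2)$ for large $j$. By Eq.~\eqref{Gamma}, every $b$ layer then acquires an additional $2h^2/D_1$, and
\begin{equation}\label{detune}
\lambda=(\zeta+2-s^2)\,\sigma^4\frac{F^2}{4V^2}+\frac{\Delta^2\varphi^2\sin^2\varphi}{4\sigma^2V^4}+O(\sigma^5).
\end{equation}
Unless $\sin\varphi=0$, the mismatch alters the leading term already at $\Delta\sim\sigma^3$. The condition $\Delta\ll\sigma^2$ proposed in Ref.~\cite{TIM12} is therefore not sufficient.

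\emph{Conclusions.} -- The RH-LH array is a product of random reflections, and its inverse localization length is given by the least-squares residual \eqref{Lambda}, with the relative error \eqref{main}. This establishes the $\omega^8$ law \eqref{low} for bounded disorder of any strength, the only exception being two-valued disorder, for which $\lambda=0$. For weak disorder it gives the complete fourth-order coefficient \eqref{fourth}, the sixth-order law \eqref{sixth}, and the uniform approximation \eqref{uniform}.

The proof of Eq.~\eqref{main} used only that the reflections are independent and identically distributed. It thus applies also to random thicknesses or permeabilities, provided the $a$ and $b$ layers have the same statistics. For $s$-polarized waves incident at an angle $\vartheta$, one replaces $\varepsilon$ by $\varepsilon-\sin^2\vartheta$ in Eq.~\eqref{rz}. The central moments are unchanged, so the leading term of Eq.~\eqref{low} does not depend on the angle.

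Correlated disorder and absorption are not covered. For strong disorder at $\varphi\gtrsim1$ the parameter $\delta^2/\kappa$ need not be small, and there the method gives only the bound \eqref{upper}.

\end{document}
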